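\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\dDiff}{\mathrm{Diff}^{\delta}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}

\title[An elementary proof of Nariman's splitting theorem]{An elementary proof of Nariman's splitting theorem for braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nariman deduced from the Mather--Thurston theorem that the cohomology of the braid group splits off the cohomology of the discrete diffeomorphism group of the punctured disk. We give an elementary proof of this theorem and of its version for surface braid groups, with one explicit commutator identity in place of foliation theory. The method also gives the splitting for the disk with marked points, which he left open.
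\end{abstract}
\maketitle

\section{Statement of the results}

Fix a connected oriented smooth surface $S$, which may have boundary and need not be compact, and a set $\bz$ of $n$ points in its interior $M$. Let $\Diff(S-\bz,\partial S)$ consist of the orientation preserving diffeomorphisms of $S-\bz$ that are the identity near $\partial S$. Nothing is required at the punctures. The components of this group in the $C^\infty$-topology form the mapping class group $\Mod(S,\bz)$. Writing $\delta$ for the discrete topology, we have a projection
\[
q:\dDiff(S-\bz,\partial S)\to \Mod(S,\bz).
\]

The realization problem asks over which subgroups such a projection has a section. For closed surfaces of large genus, Morita \cite{Mor87} ruled out a section by finding classes in the kernel of $q^*$. For the disk, Salter and Tshishiku \cite{ST16} proved that the braid group is not realized by diffeomorphisms preserving $\bz$ when $n\geq 5$, and Chen \cite{Che19} proved that it is not realized by homeomorphisms when $n\geq 6$.

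\subsection{Splitting for punctured surfaces}
Nariman discovered that cohomology does not detect this failure.

\begin{thm}[{\cite[Theorem 1.1]{Nar15}}]\label{disk}
For every $n$ and every abelian group $A$, the homomorphism
\[
q^*:H^*(\Mod(\bD^2,\bz);A)\to H^*(\dDiff(\bD^2-\bz,\partial\bD^2);A)
\]
has a left inverse in every degree.
\end{thm}

He obtained this from a statement about general surfaces. Write $C_n(S)$ for the space of $n$-element subsets of $M$, and $\Br_n(S)=\pi_1(C_n(S),\bz)$ for the surface braid group. We compose paths, like maps, from right to left. The \emph{point-pushing} homomorphism $\cP:\Br_n(S)\to\Mod(S,\bz)$ is characterized as follows. If $\varphi_t$ is a compactly supported isotopy of $M$ with $\varphi_0=\id$ and $\varphi_1(\bz)=\bz$, then $\cP$ sends the loop $t\mapsto\varphi_t(\bz)$ to the class of $\varphi_1$.

\begin{thm}[{\cite[Theorem 1.4]{Nar15}}]\label{surface}
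Suppose that $S$ is not the sphere. For every $n$ and every abelian group $A$, there is a degree preserving homomorphism
\[
\alpha^*:H^*(\dDiff(S-\bz,\partial S);A)\to H^*(\Br_n(S);A)
\]
such that $\alpha^*\circ q^*=\cP^*$.
\end{thm}

For the disk, $\cP$ is an isomorphism \cite[Theorem 9.1]{FM12}, so Theorem \ref{surface} contains Theorem \ref{disk}.

The only earlier proof we know is Nariman's (see also the survey \cite{MT19}). It replaces $\mathrm{B}\dDiff(S-\bz,\partial S)$, up to homology, by a space built from Haefliger's classifying space for foliations. That step is the Mather--Thurston theorem \cite{Thu74}, in McDuff's form for open manifolds \cite{McD80}.

The proof below needs no theorem on the homology of diffeomorphism groups, not even perfectness. Triangulate $M$, and for each edge choose a diffeomorphism, supported near it, that pushes one endpoint to the other. The product around a triangle need not be the identity, but it is a commutator, so we can absorb it by adding a handle to the triangle. Diffeomorphisms belonging to disjoint simplices commute, so the same choices serve to move $n$ points at once. Finally, adding handles only adds a direct summand to the cellular chain complex.

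\begin{rem}
The ingredients have all appeared in other settings. Kotschick and Morita \cite{KM05} made surface bundles over surfaces flat by adding handles to the base, using Thurston's perfectness theorem, and Bowden \cite{Bow11} did so for bundles with a section. These are the closest precedents for our method. The infinite product in Lemma \ref{moves} is the device of Anderson \cite{And58} and Mather \cite{Mat71}. Discretized configuration spaces were studied by Abrams \cite{Abr00}, and Crisp and Wiest \cite{CW04} labelled their edges, as we do, in order to map graph braid groups to right-angled Artin groups. What we add is the observation that handles attached to $M$ alone take care of every $n$ and every cohomological degree.
\end{rem}

\subsection{Splitting for surfaces with marked points}
Let $\Diff(S,\bz)$ be the subgroup of $\Diff(S-\bz,\partial S)$ whose elements extend to diffeomorphisms of $S$. In \cite[Section 2.2]{Nar15} it is left open whether Theorem \ref{disk} holds for this smaller group. Changing one step of our proof shows that it does.

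\begin{thm}\label{marked}
If $S$ is not a closed surface, then Theorem \ref{surface} holds with $\dDiff(S,\bz)$ in place of $\dDiff(S-\bz,\partial S)$. In particular,
\[
H^*(\Mod(\bD^2,\bz);A)\to H^*(\dDiff(\bD^2,\bz);A)
\]
has a left inverse for every abelian group $A$.
\end{thm}

\section{Construction of the splitting}

We build a complex $Y$ over $C_n(S)$ with two properties: point-pushing is realized by diffeomorphisms over $\pi_1(Y)$, and the cohomology of $C_n(S)$ splits off that of $Y$.

\subsection{Recollections on disks and configuration spaces}
Besides basic facts about triangulations and cellular chains, we use two classical results.
\begin{itemize}
\item If $S$ is not the sphere, then $C_n(S)$ is aspherical \cite{FN62}. Thus $H^*(\Br_n(S);A)=H^*(C_n(S);A)$.
\item The disk theorem \cite[Section 8.3]{Hir76}: if $\phi,\phi':\bD^2\to\bR^2$ are orientation preserving smooth embeddings, then $\phi'=f\phi$ for some compactly supported diffeomorphism $f$ of $\bR^2$.
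\end{itemize}

A triangulation of $M$ determines the \emph{discretized configuration space}
\[
X=\Bigl(\bigcup \sigma_1\times\dots\times\sigma_n\Bigr)\big/\Sigma_n,
\]
where the union runs over all $n$-tuples of pairwise disjoint closed simplices, and the symmetric group $\Sigma_n$ permutes the coordinates. Let $\iota:X\to C_n(S)$ be the inclusion. The next lemma is of a standard kind (compare \cite[Theorem 2.8]{ADK19}, \cite[Lemma 70.1]{Mun84} and \cite{WG17}).

\begin{lem}\label{spread}
For a suitable triangulation of $M$, there is a map $r:C_n(S)\to X$ such that $\iota r$ is homotopic to the identity.
\end{lem}

For the disk this is immediate: triangulate $M\cong\bR^2$ periodically and dilate each configuration until its points are far apart. Here is the general case.

\begin{proof}
Start with any triangulation. Write $x(v)$ for the barycentric coordinate of $x\in M$ at the vertex $v$, and put $d(x,y)=\max_v|x(v)-y(v)|$. Cut every product of simplices in $M^n$ along the hyperplanes $x_i(v)=x_j(v)$, and then subdivide barycentrically. This gives a $\Sigma_n$-invariant triangulation of $M^n$ in which the set $\Delta$ of tuples with a repeated entry is a full subcomplex. Let $Z$ be the subcomplex spanned by the vertices outside $\Delta$. Each simplex is the join of a face in $\Delta$ and a face in $Z$. Sliding along the join lines is an equivariant deformation retraction of $M^n-\Delta$ onto $Z$.

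On each compact set $Z\cap(\sigma_1\times\dots\times\sigma_n)$, the distances $d(x_i,x_j)$ with $i\neq j$ have a positive lower bound. Up to renaming vertices there are only finitely many tuples $(\sigma_1,\dots,\sigma_n)$, so one bound $\epsilon>0$ works on all of $Z$. Now subdivide $M$ barycentrically until all simplices have $d$-diameter less than $\epsilon/2$. For this triangulation $Z/\Sigma_n\subset X$, and the retraction gives $r$.
\end{proof}

Fix such a triangulation. For a simplex $\sigma$, let $U_\sigma\cong\bR^2$ be the interior of its regular neighborhood in the second barycentric subdivision. Then $U_\sigma\subset U_\tau$ if $\sigma\subset\tau$, and $U_\sigma\cap U_\tau=\emptyset$ if $\sigma\cap\tau=\emptyset$.

\subsection{Moving one point}\label{onepoint}
We write $[a,b]=aba^{-1}b^{-1}$.

\begin{defn}
Let $U\subset M$ be an open disk and $v,w\in U$. A \emph{move from $v$ to $w$ in $U$} is a homeomorphism of $S$, with compact support in $U$, that sends $v$ to $w$ and restricts to a diffeomorphism $S-v\to S-w$.
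\end{defn}

\begin{lem}\label{moves}
\leavevmode
\begin{enumerate}
\item[(a)] A diffeomorphism $h$ with compact support in $U-v$ equals $[a,b]$ for some moves $a,b$ from $v$ to $v$ in $U$.
\item[(b)] Any two moves $f,g$ from $v$ to $w$ in $U$ are isotopic through diffeomorphisms $S-v\to S-w$ that are the identity outside a fixed compact subset of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $(U,v)$ with $(\bR^2,0)$.

(a) After rescaling, $h$ is supported in an annulus $R=\{\lambda<|x|<1\}$ with $\lambda>0$. Let $b$ be a compactly supported diffeomorphism with $b(x)=\lambda x$ for $|x|\leq 1$. For $k\geq0$, the conjugate $b^khb^{-k}$ is supported in $\lambda^kR$. These annuli are disjoint and shrink to the origin, so
\[
a=\prod_{k\geq 0}b^khb^{-k}
\]
is a move from $0$ to $0$. We have $a=h\cdot bab^{-1}$, that is, $h=[a,b]$.

(b) This is Alexander's trick. Put $u=f^{-1}g$, $u_0=\id$, and $u_t(x)=t\,u(x/t)$ for $0<t\leq 1$. The support of $u_t$ shrinks to the origin as $t\to0$, so $u_t(x)$ is smooth on $[0,1]\times(\bR^2-0)$. The required isotopy is $fu_t$.
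\end{proof}

For each triangle $\tau$, write its boundary as an edge loop $e_3e_2e_1$ based at a vertex $v_\tau$. Form a cell complex $\widehat M$ from the $1$-skeleton of $M$ by attaching, for each $\tau$, two loops $\ell_\tau,m_\tau$ at $v_\tau$ and a $2$-cell $\hat\tau$ along $[\ell_\tau,m_\tau]^{-1}e_3e_2e_1$. So $\widehat M$ is $M$ with a handle added to every triangle. Collapsing the new loops gives a cellular map $p:\widehat M\to M$ that takes $\hat\tau$ onto $\tau$ with degree one.

Define the \emph{carrier} $|c|$ of a cell $c$ of $\widehat M$ to be $c$ itself if $c$ is a vertex or edge of $M$, and to be $\tau$ if $c$ is $\ell_\tau$, $m_\tau$ or $\hat\tau$. The cells in the boundary of $c$ have carriers contained in $|c|$.

\begin{lem}\label{labels}
One can label each oriented edge $c$ of $\widehat M$ by a move $f_c$ in $U_{|c|}$ from its initial to its terminal vertex, in such a way that reversing an edge inverts its label and the product of the labels around each $2$-cell is the identity.
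\end{lem}

\begin{proof}
For each vertex $v$, choose an orientation preserving smooth embedding $\phi_v:\bD^2\to U_v$ with $\phi_v(0)=v$. For an edge $e$ of $M$ from $v$ to $w$, the disk theorem gives a compactly supported diffeomorphism $f_e$ of $U_e$ with $f_e\phi_v=\phi_w$. Label the reversed edge by $f_e^{-1}$. For a triangle $\tau$, the product $h=f_{e_3}f_{e_2}f_{e_1}$ has compact support in $U_\tau$ and satisfies $h\phi_{v_\tau}=\phi_{v_\tau}$, so it is the identity near $v_\tau$. Write $h=[a,b]$ by Lemma \ref{moves}(a), and label $\ell_\tau$ by $a$ and $m_\tau$ by $b$.
\end{proof}

\subsection{Moving $n$ points}\label{npoints}
The cells $c_1\times\dots\times c_n$ whose carriers $|c_1|,\dots,|c_n|$ are pairwise disjoint form a subcomplex of $\widehat M^n$, and $\Sigma_n$ permutes them freely. Let $Y$ be the quotient complex. Since $p(c)\subset|c|$, applying $p$ in each coordinate gives a cellular map $\pi:Y\to X$.

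\begin{lem}\label{chainsection}
The map $\pi$ has a section $s$ on integral cellular chain complexes. Hence $s^*\pi^*=\id$ on $H^*(X;A)$ for every $A$.
\end{lem}

\begin{proof}
Send each vertex and edge of $M$ to itself, and each triangle $\tau$ to $\hat\tau$. A commutator contributes nothing to the cellular boundary, so this defines a chain map $s_1$ from the cellular chains of $M$ to those of $\widehat M$. It preserves carriers, and $p_*s_1=\id$. Therefore $s_1^{\otimes n}$ is a $\Sigma_n$-equivariant section of $p_*^{\otimes n}$ that takes products of disjoint simplices to products of cells with disjoint carriers. Restrict it to the chains spanned by these products and pass to $\Sigma_n$-coinvariants. Since the cells are permuted freely, the coinvariants are the cellular chain complexes of $X$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
The $1$-skeleton of $Y$ is that of $X$ with loops attached, so $\pi$ is a bijection on components. Keep only the component of $X$ containing the connected set $r(C_n(S))$, and the component of $Y$ above it. Any two configurations differ by an ambient isotopy, so we may take $\bz$ to be a vertex of this component.

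An oriented edge of $Y$ from $\bx$ to $\by$ consists of an oriented edge $c$ of $\widehat M$ together with $n-1$ stationary vertices. These are disjoint from $|c|$ and so lie outside $U_{|c|}$. Hence $f_c$ restricts to a diffeomorphism $S-\bx\to S-\by$, and we use it to label this edge of $Y$. Apart from stationary vertices, a $2$-cell of $Y$ is either a cell $\hat\tau$ or a square $c\times c'$, where $c$ and $c'$ are edges with disjoint carriers. The product of the labels around it is the identity. In the first case this is Lemma \ref{labels}. In the second, $f_c$ and $f_{c'}$ have disjoint supports and therefore commute. So multiplying labels along edge loops defines a homomorphism
\[
\rho:\pi_1(Y,\bz)\to\dDiff(S-\bz,\partial S).
\]

We claim that $q\rho=\cP\circ(\iota\pi)_*$. Let $\gamma$ be an edge loop through configurations $\bz=\bx_0,\bx_1,\dots,\bx_k=\bz$, whose $j$th step moves a point along the edge $c_j$ of $\widehat M$. Choose a compactly supported isotopy of $U_{|c_j|}$ from the identity to a diffeomorphism $g_j$ that takes the initial vertex of $c_j$ to its terminal vertex. This isotopy fixes the stationary points, and the track of the moving point is homotopic to $p(c_j)$ in the disk $U_{|c_j|}$. Thus $g_k\cdots g_1$ represents $\cP(\iota\pi\gamma)$. By Lemma \ref{moves}(b), $g_j$ is isotopic to $f_{c_j}$ as a diffeomorphism $S-\bx_{j-1}\to S-\bx_j$. So $\rho(\gamma)=f_{c_k}\cdots f_{c_1}$ represents the same mapping class, as claimed.

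A map from a connected CW complex to an aspherical one is determined up to homotopy by its effect on $\pi_1$. Hence the square
\[
\begin{tikzcd}
Y \arrow[r,"\rho"] \arrow[d,"\iota\pi"'] & \mathrm{B}\dDiff(S-\bz,\partial S) \arrow[d,"q"]\\
C_n(S) \arrow[r,"\cP"] & \mathrm{B}\Mod(S,\bz)
\end{tikzcd}
\]
commutes up to homotopy. Put $\alpha^*=r^*s^*\rho^*$, which takes values in $H^*(C_n(S);A)=H^*(\Br_n(S);A)$. By Lemmas \ref{chainsection} and \ref{spread},
\[
\alpha^*q^*=r^*s^*\pi^*\iota^*\cP^*=r^*\iota^*\cP^*=\cP^*.\qedhere
\]
\end{proof}

\begin{rem}
The sphere was excluded only in order to identify $H^*(C_n(S);A)$ with group cohomology. With $H^*(C_n(S);A)$ as the target, the theorem holds for the sphere too.
\end{rem}

\subsection{Passing from punctures to marked points}
The only labels that may fail to be smooth on all of $S$ are the infinite products from Lemma \ref{moves}(a). When $M$ is not compact we can avoid them, by passing the error in each triangle on to a neighbor.

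\begin{proof}[Proof of Theorem \ref{marked}]
It suffices to prove Lemma \ref{labels} with all labels diffeomorphisms of $S$. Then $\rho$ takes values in $\dDiff(S,\bz)$, and Section \ref{npoints} applies unchanged.

We first list the triangles so that each shares an edge with a later one. The dual graph $\Gamma$ is connected, locally finite and infinite. Exhaust its vertices by finite sets $\emptyset=F_0\subset F_1\subset\cdots$ such that all components of each $\Gamma-F_j$ are infinite. This is arranged by adding to $F_j$ the finitely many finite components of its complement. List the sets $F_{j+1}-F_j$ one after another, each in order of decreasing distance to $\Gamma-F_{j+1}$, measured in $\Gamma-F_j$. These distances are finite, and the next vertex on a shortest path is a later neighbor.

For each triangle $\tau$, choose the boundary loop $e_3e_2e_1$ of Section \ref{onepoint} so that $e_1$ is shared with a later triangle. Begin with arbitrary smooth moves $f_e$ in $U_e$ along the edges of $M$, and treat the triangles in order. On reaching $\tau$, let $h=f_{e_3}f_{e_2}f_{e_1}$. This is a compactly supported diffeomorphism of $U_\tau$ fixing $v_\tau$. Choose another such diffeomorphism $b$ that shrinks the support of $h$ into the neighborhood $U_{e_1}$ of $v_\tau$. Replace $f_{e_1}$ by $f_{e_1}bh^{-1}b^{-1}$, which is again a smooth move in $U_{e_1}$ with the same endpoints. The product around $\tau$ becomes $[h,b]$, so we label $\ell_\tau$ by $h$ and $m_\tau$ by $b$.

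The edge $e_1$ lies in no earlier triangle, so the relations already arranged are preserved. Each edge is changed at most once, and the resulting labels are as required.
\end{proof}

\end{document}
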